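\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{WN}{Assumption White-Noise}
\newtheorem*{ME}{Assumption Measurement-Error}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}

\begin{document}

\title{How Much Do Instrumental Variables Identify\\ When Shocks Are Composite?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the sharp identified set for impulse responses when external instruments are correlated with several structural shocks. The result uses all second moments of the data, holds for any number of instruments and shocks, and does not assume invertibility. With one instrument, the possible weights in the local projection IV estimand form a section of an $\ell_1$ ball whose radius is the inverse of the first-stage correlation. The response to the aggregate shock is bounded without sign restrictions. On impact, its identified set is an explicit interval centered midway between the IV and OLS estimands. For cumulative responses, the interval grows only logarithmically with the horizon. Given the impact of the shocks on their policy variables, one instrument bounds the response to every shock with which it is correlated, and we characterize when that response is point identified.
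\end{abstract}
\begin{quotation}\small\noindent Keywords: local projection, instrumental variables, partial identification, noninvertibility, negative weights, semidefinite programming.
\end{quotation}

\section{Introduction}

External instruments for macroeconomic shocks rarely measure only one shock. News about military spending may be related to both defense and non-defense spending shocks, and one tax act can change both personal and corporate taxes. Researchers nevertheless often have a single instrument, and they may doubt that the shocks can be recovered from a VAR. Which impulse responses are then consistent with the data? We describe this set exactly and show that it is bounded for the main parameters of interest.

Our starting point is Koo, Lee, and Seo (2026), henceforth KLS. They show that the local projection instrumental variable (LP-IV) estimand is an affine combination of the responses to the component shocks, with weights of either sign. They recover the component responses when there are as many instruments as components and the impact of each component on a set of policy variables is known. These results use the covariances between the instruments and the observed variables. They leave open how negative the weights can be in a given data set, and what can be learned with fewer instruments.

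The remaining second moments answer both questions. A shock must be large enough to account for its covariance with the instrument, and a large shock cannot have large responses without generating more variance than is observed. We express this argument as a matrix inequality at a finite horizon and prove that it is sufficient as well as necessary. Every solution extends to a full structural model that reproduces the data.

As an example, take one instrument and any number $S\ge2$ of components. Let $\rho$ be the absolute correlation between the instrument and the forecast error of the regressor. Apart from some boundary points, the possible LP-IV weights are exactly those with
\[
\sum_{s}w_s=1,\qquad \sum_s|w_s|\le 1/\rho .
\]
The impact response to the aggregate shock, which is a proper average of the component responses, has the identified set
\[
\frac{\beta^{IV}+\beta^{OLS}}{2}\ \pm\ \frac{\tau}{2\sigma}\sqrt{\frac{1}{\rho^2}-1},
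\]
where $\sigma$ is the standard deviation of the regressor's forecast error and $\tau$ is that of the OLS residual. Suppose that $\rho^2=1/2$, $\tau=\sigma$, $\beta^{IV}=0.4$, and $\beta^{OLS}=0.8$. Then the negative weights total at most $0.21$ in absolute value, and the aggregate response lies in $[0.1,1.1]$. No restriction on signs or on the effects across components is used.

At later horizons this formula remains valid, and the sharp bounds solve a semidefinite program. The difference can be large. For a response cumulated over $H$ periods, the closed-form interval grows like $\sqrt H$, whereas the identified set grows like $\log H$. We obtain the leading constant.

We then impose the restriction of KLS on the policy variables but allow any number of instruments. If the instruments contain measurement error, each component response falls in one of three cases. It is point identified if some combination of the instruments isolates the shock. It is unrestricted if no instrument is correlated with the shock. Otherwise its identified set is a bounded interval. The rank condition of KLS is therefore necessary for identifying all responses, but it is not needed for bounding them.

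The closest earlier analysis is Plagborg-M\o ller and Wolf (2022). They extend the single-shock model of Stock and Watson (2018) to variance decompositions, using sharp spectral bounds on the signal variance of the instrument. Their online appendix allows several shocks and studies the combinations of shocks that enter the instruments. Our admissibility condition in Section~\ref{sec-model} is their spectral bound. We add the responses to the individual shocks, including directions that the instruments do not span.

A second literature studies several proxies or contaminated proxies in invertible VARs, where the unknown is a constant rotation. It includes Mertens and Ravn (2013), Arias, Rubio-Ram\'irez, and Waggoner (2021), Giacomini, Kitagawa, and Read (2022), Huang and Neri (2026), and Francis, Hansen, and Tong (2026). The last paper also identifies the response to a given policy mix without invertibility, with as many proxies as shocks. The 2023 version of KLS obtained bounds from sign restrictions. In our setting the rotation can be dynamic, as in Lippi and Reichlin (1994), and the number of shocks is unknown. We handle this with classical tools from bounded analytic interpolation (Landau, 1913; Schur, 1917) and stochastic realization (Lindquist and Picci, 2015).

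Section~\ref{sec-model} sets out the model and the identified set, Section~\ref{sec-agg} bounds the LP-IV weights and the aggregate response, Section~\ref{sec-comp} treats the component responses, and Section~\ref{sec-con} concludes. All proofs are in Appendix~\ref{sec-pf}.

\section{Model and the Identified Set}\label{sec-model}

\subsection{Shocks and Instruments}

We observe a mean-zero, covariance stationary process $(Y_t,z_t)$ with a spectral density, where $Y_t$ contains $n$ variables and $z_t$ contains $K$ instruments. Spectral densities are scaled so that the density of a white noise equals its variance. A \emph{one-sided filter} is a power series in $\zeta$ with real, square-summable matrix coefficients. In spectral formulas it is evaluated at $\zeta=e^{-i\omega}$, and relations hold for almost every $\omega$. We write $\preceq$ for the positive semidefinite order, $^*$ for the conjugate transpose, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the operator norm.

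\begin{assumption}\label{A1}\
\begin{enumerate}
\item[(i)] $Y_t=\Theta(L)\varepsilon_t$, where $\Theta$ is a one-sided filter and $\varepsilon_t$ is a white noise of finite dimension $m\ge S$, with a positive diagonal covariance matrix, that is jointly covariance stationary with $z_t$.
\item[(ii)] $\cov(z_t,\varepsilon_{s,t})=0$ for $s>S$.
\item[(iii)] $\cov(z_t,\varepsilon_{t+j})=0$ for $j\ne0$.
\end{enumerate}
\end{assumption}

This is the model of KLS with white noise in place of i.i.d.\ shocks. The number $S$ is given and $m$ is unknown. A \emph{structure} is a pair $(\Theta,\varepsilon)$ that satisfies Assumption~\ref{A1}, possibly on an enlarged probability space. We assume that one exists. The \emph{identified set} of a parameter is the set of its values over all structures.

The first $S$ shocks, $\varepsilon_t^c$, are the components. Their responses are the $n\times S$ matrices $\theta_h$, with $\theta(\zeta)=\sum_h\theta_h\zeta^h$. Define
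\[
\Lambda=\var(\varepsilon^c_t)=\mathrm{diag}(\lambda_s),\qquad \alpha=\cov(z_t,\varepsilon_t^c),\qquad G=\alpha\Lambda^{-1}\alpha' ,
\]
and let $\alpha_s$ be column $s$ of $\alpha$. The matrix $G$ is the variance of the signal $\alpha\Lambda^{-1}\varepsilon_t^c$ in the instruments. The observed covariances $C_h=\cov(Y_{t+h},z_t)$ equal $\theta_h\alpha'$ for $h\ge0$ and vanish for $h<0$. We write $C(\zeta)=\sum_hC_h\zeta^h$.

\subsection{Characterization of the Identified Set}

Call a spectral density \emph{factorable} if it equals $\Xi\Xi^*$ for a one-sided filter $\Xi$ with finitely many columns. We use three standard facts (Rozanov, 1967). A density is factorable if and only if the process is purely nondeterministic, and then the Wold representation gives a factor whose constant term has full column rank. A density that is bounded below by a positive multiple of the identity is factorable. A rational density is factorable.

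Let $f_Y$ and $f_z$ be the spectral densities of $Y_t$ and $z_t$. We say that a $K\times K$ matrix $G$ is \emph{admissible} if
\[
G\preceq f_z\qquad\text{and}\qquad f_G=\begin{pmatrix}f_Y&C\\ C^*&G\end{pmatrix}\ \text{is a factorable spectral density}.
\]
For rational densities with $f_Y$ nonsingular, this says that $C^*f_Y^{-1}C\preceq G\preceq f_z$. Let $U_t$ be a process with density $f_G$, and let $\Sigma_H(G)$ be the covariance matrix of the errors in the linear forecast of $(U_t',\ldots,U_{t+H}')'$ from $U_{t-1},U_{t-2},\ldots$. Admissibility and $\Sigma_H(G)$ are determined by the second moments of the data.

For matrices $b_0,\ldots,b_H$, let $T_H(b)$ be the block lower triangular Toeplitz matrix whose $(i,j)$ block is $b_{i-j}$. The responses of $Y_t$ and of the signal are stacked as
\[
\vartheta_0=\begin{pmatrix}\theta_0\\ \alpha\Lambda^{-1}\end{pmatrix},\qquad \vartheta_h=\begin{pmatrix}\theta_h\\0\end{pmatrix}\quad(h\ge1).
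\]
The following proposition is our main result.

\begin{proposition}\label{P1}
Let $K,S\ge1$ and $H\ge0$, and let $\Lambda$ be a positive diagonal matrix. The value $(\alpha,\Lambda,\theta_0,\ldots,\theta_H)$ is in the identified set if and only if $G=\alpha\Lambda^{-1}\alpha'$ is admissible and
\begin{equation}\label{main}
T_H(\vartheta)\,(I_{H+1}\otimes\Lambda)\,T_H(\vartheta)'\ \preceq\ \Sigma_H(G).
\end{equation}
Each such value is generated by a structure with $m\le S+n+K$. If the data are Gaussian, its shocks can be taken to be i.i.d.\ Gaussian.
\end{proposition}

Inequality \eqref{main} says that the components explain no more than the forecast error covariance. It implies the IV moment conditions $C_h=\theta_h\alpha'$ for $h\le H$. By the proposition, horizons beyond $H$ restrict the first $H+1$ responses only through admissibility and $\Sigma_H(G)$. Any zero, sign, or magnitude restriction on these responses is imposed sharply by adding it to \eqref{main}.

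\begin{remark}\label{R1}
\textup{All our bounds are valid in the i.i.d.\ model of KLS. They are sharp in that model for Gaussian data, so no valid bound based on second moments improves on them. We do not claim sharpness when the shocks are assumed to be both i.i.d.\ and non-Gaussian, since higher moments can then be informative.}
\end{remark}

The characterization simplifies when the instruments are innovations, as in Plagborg-M\o ller and Wolf (2022). The variance in the next assumption is a normalization.

\begin{WN}
$z_t$ is serially uncorrelated and $\var(z_t)=I_K$.
\end{WN}

If the observed process is a VARMA process, its autocovariances have the form
\begin{equation}\label{varma}
\cov(D_{t+k},D_t)=MF^{k-1}N\quad(k\ge1),\qquad D_t=(Y_t',z_t')',
\end{equation}
where the eigenvalues of $F$ are inside the unit circle and $(M,F)$ is observable. Let $O_H$ stack $M,MF,\ldots,MF^H$. Let $V_H(G)$ be the covariance matrix of $(D_t',\ldots,D_{t+H}')'$ with each block $\var(z_{t+j})$ replaced by $G$.

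\begin{corollary}\label{C1}
Under Assumption White-Noise and \eqref{varma}, the conditions of Proposition~\ref{P1} hold if and only if $G\preceq I_K$ and, for some symmetric $P$,
\[
\begin{pmatrix}P-FPF'&N-FPM'\\ N'-MPF'&V_0(G)-MPM'\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}V_H(G)-O_HPO_H'&T_H(\vartheta)\\ T_H(\vartheta)'&I_{H+1}\otimes\Lambda^{-1}\end{pmatrix}\succeq0 .
\]
\end{corollary}

For given $\alpha$, these inequalities are linear in $(\theta_0,\ldots,\theta_H,\Lambda^{-1},P)$. Each sharp bound on a response is then the value of one finite semidefinite program.

\section{The LP-IV Weights and the Aggregate Response Are Bounded}\label{sec-agg}

Let the regressor $\tx_t$ and the outcome $\ty_t$ be known linear combinations of $Y_t,\ldots,Y_{t+H}$, with responses $\theta_{xs}$ and $\theta_{ys}$ to component $s$. For elements $x_t$ and $y_t$ of $Y_t$, the choice $(\tx_t,\ty_t)=(x_t,y_{t+H})$ gives the usual LP-IV. Summing both variables over horizons $0$ to $H$ gives the cumulative multiplier of Ramey and Zubairy (2018). Put $c_x=\cov(z_t,\tx_t)$ and $c_y=\cov(z_t,\ty_t)$. Throughout this section $c_x\ne0$, and structures obey the sign normalization $\theta_{xs}>0$ for all $s\le S$. We maintain Assumption White-Noise until Section~\ref{sec-gen}.

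The error $z_t-\alpha\Lambda^{-1}\varepsilon^c_t$ is then white noise, so $(Y_t,z_t)$ is purely nondeterministic. Since $z_t$ is uncorrelated with the past of the data, the Wold representation can be written as
\begin{equation}\label{wold}
Y_t=C(L)z_t+W(L)u_t,
\end{equation}
where $(z_t,u_t)$ is the orthonormalized innovation. Stack $u_t,\ldots,u_{t+H}$ in $\bu_t$, and put $g_x=\cov(\bu_t,\tx_t)$ and $g_y=\cov(\bu_t,\ty_t)$. Define
\[
\sigma^2=|c_x|^2+|g_x|^2,\qquad \rho=\frac{|c_x|}{\sigma},\qquad
\beta^{IV}=\frac{c_x'c_y}{|c_x|^2},\qquad \beta^{OLS}=\frac{c_x'c_y+g_x'g_y}{\sigma^2}.
\]
With the past of the data and $z_{t+1},\ldots,z_{t+H}$ as controls, $\rho^2$ is the first-stage partial $R^2$ and $\beta^{OLS}$ is the OLS coefficient on $\tx_t$. The parameter $\beta^{IV}$ is the LP-IV estimand when $K=1$ and the 2SLS estimand in general.

The dynamic restrictions enter through the compact convex set
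\[
\cS=\{\bs=(s_0',\ldots,s_H')':\ \|T_H(s)\|\le1\},
\]
where each $s_j$ has the dimension of $u_t$. This set is contained in the unit ball, and it equals the unit ball when $H=0$.

\subsection{The Weights}

Proposition 1 and Corollary 1 of KLS give
\[
\beta^{IV}=\sum_{s=1}^Sw_s\frac{\theta_{ys}}{\theta_{xs}},\qquad w_s=\frac{c_x'\alpha_s\,\theta_{xs}}{|c_x|^2}.
\]
Let $\cW(R)$ be the set of $w\in\mathbb R^S$ such that $\sum_sw_s=1$ and $\sum_s|w_s|\le R$, with strict inequality if some $w_s$ is zero.

\begin{proposition}\label{P2}
Suppose that Assumption White-Noise holds, and let
\[
B=\max_{\bs\in\cS}g_x'\bs,\qquad R=\sqrt{1+B^2/|c_x|^2}.
\]
The identified set for $w$ is contained in $\cW(R)$, and it equals $\cW(R)$ if $S>K$. Moreover, $R\le1/\rho$, with equality if $\tx_t=x_t$.
\end{proposition}

The negative weights thus total at most $(R-1)/2$ in absolute value, however many components there are. The Same-Sign assumption of KLS requires $w\ge0$. When $S>K$, second moments never refute this assumption, and they establish it only if $R=1$.

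\subsection{The Aggregate Response}

The aggregate shock is $\xi_t=\sum_s\theta_{xs}\varepsilon_{s,t}$, the sum of the components measured in units of the regressor. We define the aggregate response as
\[
\bar\theta=\frac{\cov(\ty_t,\xi_t)}{\var(\xi_t)}=\sum_{s=1}^S\frac{\lambda_s\theta_{xs}^2}{\sum_r\lambda_r\theta_{xr}^2}\cdot\frac{\theta_{ys}}{\theta_{xs}} .
\]
Its weights are positive and do not depend on the instruments. With Gaussian shocks, it is the response to the composite shock that KLS compare to an average treatment effect in their Appendix B. Let $g=g_y-\beta^{IV}g_x$ and $\tau^2=|g|^2-(g'g_x)^2/\sigma^2$. When $K=1$, $\tau^2$ is the residual variance of the OLS regression above.

\begin{proposition}\label{P3}
Suppose that Assumption White-Noise holds. The identified set for $\bar\theta$ is contained in the compact interval
\begin{equation}\label{agg}
\mathcal I=\left\{\frac{c_x'c_y+(g_x'\bs)(g_y'\bs)}{|c_x|^2+(g_x'\bs)^2}:\ \bs\in\cS\right\},
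\end{equation}
and it equals $\mathcal I$ if $S>K$. The endpoints of $\mathcal I$ are the minimum and maximum of $p\,c_x'c_y+g_y'\bv$ over scalars $p$ and vectors $\bv=(v_0',\ldots,v_H')'$ that satisfy the convex constraints
\begin{equation}\label{sdp}
p|c_x|^2+g_x'\bv=1,\qquad \|T_H(v)\|^2\le p-p^2|c_x|^2 .
\end{equation}
Moreover, $\mathcal I$ is contained in the interval with endpoints
\begin{equation}\label{closed}
\frac{\beta^{IV}+\beta^{OLS}}{2}\ \pm\ \frac{\tau}{2\sigma}\sqrt{\frac1{\rho^2}-1},
\end{equation}
with equality if $H=0$.
\end{proposition}

The IV estimand always belongs to $\mathcal I$, as $\bs=0$ shows. The bounds collapse to it as $\rho\to1$ with $\tau/\sigma$ fixed. They are wide when the first stage is weak, and sharpness shows that this reflects a lack of information.

\subsection{Long Horizons}

Formula \eqref{closed} replaces $\cS$ by the unit ball. It uses the total variance of a shock but ignores that the shock is white noise. For cumulative responses, the second restriction changes the order of the bounds. Let $W_x$ and $W_y$ be the rows of $W$ for $x_t$ and $y_t$, and let $\sigma_\infty=|W_y(1)|$. This is the long-run standard deviation of the part of $y_t$ that the instruments do not explain.

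\begin{proposition}\label{P4}
Suppose that Assumption White-Noise holds, $S>K$, the coefficients of $C$ and $W$ are absolutely summable, $\rho<1$, and $\sigma_\infty>0$. Let $\tx_t=x_t$ and $\ty_t=\sum_{h=0}^Hy_{t+h}$. As $H\to\infty$, the endpoints of the identified set for $\bar\theta$ are
\[
\pm\left(\frac{\kappa\,\sigma_\infty}{\pi}+o(1)\right)\log H,\qquad
\kappa=\begin{cases}1/(2\rho\sigma)&\text{if }\rho^2\le1/2,\\ \sqrt{1-\rho^2}/\sigma&\text{if }\rho^2>1/2.\end{cases}
\]
\end{proposition}

In the same setting $\tau^2\sim\sigma_\infty^2H$, so the interval \eqref{closed} has length of order $\sqrt H$. The logarithm comes from a theorem of Landau (1913). Among analytic functions bounded by one on the unit disk, the largest possible modulus of the sum of the first $H+1$ Taylor coefficients is
\begin{equation}\label{landau}
\mathcal L_H=\sum_{j=0}^H\binom{2j}{j}^216^{-j}\ \sim\ \frac{\log H}{\pi},
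\end{equation}
and the maximum is attained. The gain is already substantial at business cycle horizons. At $H=18$, $\mathcal L_H\approx2.00$, while the Cauchy--Schwarz bound on the same sum is $\sqrt{19}\approx4.36$.

\subsection{General Instruments}\label{sec-gen}

We now drop Assumption White-Noise and the condition $S>K$. For an admissible $G$ of rank $k\le S$, write $G=AA'$ with $A$ of size $K\times k$. Let $(Y_t,z_t^G)$ be a process such that $(Y_t,Az_t^G)$ has density $f_G$. It has a representation of the form \eqref{wold}. Compute $\mathcal I(G)$ and $B(G)$ from this process as above, with $\cS$ replaced by $\{0\}$ if $k=S$. Let $G^+$ be the Moore--Penrose inverse.

\begin{corollary}\label{C2}
Let $K\ge1$ and $S\ge2$, and let unions run over admissible $G$ of rank at most $S$. The identified set for $\bar\theta$ is $\bigcup_G\mathcal I(G)$. For an instrument $\gamma'z_t$ with $\gamma'c_x>0$, the identified set for the weights $w_s=\gamma'\alpha_s\theta_{xs}/\gamma'c_x$ is $\bigcup_G\cW(R_G)$, where
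\[
R_G=\frac{\sqrt{\gamma'G\gamma}\,\sqrt{c_x'G^+c_x+B(G)^2}}{\gamma'c_x}.
\]
\end{corollary}

Suppose that $K=S$ and the stacked matrices $C_h$ have rank $S$. Every admissible $G$ is then nonsingular, and $\mathcal I(G)$ is the single point $c_x'G^{-1}c_y/c_x'G^{-1}c_x$. The identified set for the aggregate response is therefore the set of GMM estimands whose weight matrix is the inverse of an admissible $G$.

\section{Component Responses with Any Number of Instruments}\label{sec-comp}

Following KLS, we now assign a policy variable $\tx_{s,t}$ to each component. Each is a known linear combination of $Y_t,\ldots,Y_{t+H}$. In place of the sign normalization, we suppose that the $S\times S$ matrix $\Psi$ of their responses to the components is known and nonsingular. Impact responses give the restriction in Proposition 2 of KLS. Cumulative responses, scaled to have a unit diagonal, give the restriction in their Proposition 3.

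The restriction determines $\alpha$, because
\[
\cov\big(z_t,(\tx_{1,t},\ldots,\tx_{S,t})'\big)=\alpha\Psi' .
\]
We assume that some structure satisfies it and consider only such structures. We also assume that the coefficient vector defining $\ty_t$ is not in the span of those defining the $\tx_{s,t}$, since otherwise $\Psi$ itself gives the response. The converse parts of the next result use the following condition.

\begin{ME}
For some $\delta\in(0,1)$, $f_Y\succeq\delta I_n$ and some structure with the given $\Psi$ has $G\preceq(1-\delta)f_z$.
\end{ME}

For white noise instruments, the second part says that no combination of the instruments is free of measurement error. Let $\iota_s$ be the $s$-th coordinate vector of $\mathbb R^S$.

\begin{proposition}\label{P5}
Given $\Psi$, the identified set for $(\theta_0,\ldots,\theta_H,\Lambda^{-1})$ is convex.
\begin{enumerate}
\item[(i)] If $\alpha'\gamma=\iota_s$ for some $\gamma$, then $\theta_{ys}=\gamma'c_y$ is point identified.
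\item[(ii)] If $\alpha_s\ne0$, the identified set for $\theta_{ys}$ is a bounded interval.
\end{enumerate}
Under Assumption Measurement-Error, the following also hold.
\begin{enumerate}
\item[(iii)] If no $\gamma$ solves $\alpha'\gamma=\iota_s$, the identified set for $\theta_{ys}$ has positive length.
\item[(iv)] If $\alpha_s=0$, the identified set for $\theta_{ys}$ is $\mathbb R$.
\item[(v)] Every matrix sufficiently close to $\Psi$ is also generated by some structure.
\end{enumerate}
\end{proposition}

When $K=S$ and $\alpha$ is nonsingular, part (i) is the identification result of KLS. Part (iii) shows that point identification of all component responses requires $\alpha$ to have rank $S$. Part (v) shows that no off-diagonal element of $\Psi$ can be inferred from the data and the other elements. Part (ii) shows that bounds require much less, and Proposition~\ref{P1} gives their sharp values. With one instrument, these values involve only a forecast error covariance matrix of the observed data.

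\begin{corollary}\label{C3}
Let $K=1$ and $\alpha\ne0$, and suppose that Assumption White-Noise holds. Let $\Sigma_H^Y$ be the covariance matrix of the errors in forecasting $(Y_t',\ldots,Y_{t+H}')'$ from the past of $(Y,z)$. Some structure generates $(\alpha,\theta_0,\ldots,\theta_H)$ if and only if $\theta_h\alpha'=C_h$ for $h\le H$ and, for some positive diagonal $\Lambda$,
\[
\sum_{s=1}^S\frac{\alpha_s^2}{\lambda_s}\le1,\qquad T_H(\theta)(I_{H+1}\otimes\Lambda)T_H(\theta)'\preceq\Sigma_H^Y .
\]
\end{corollary}

\medskip
\noindent\textbf{Example: one instrument can refute zero effects across components}\newline
Let $Y_t$ consist of two policy variables whose forecast errors have unit variance and correlation $r\in(-1,1)$. Let their correlations with $z_t$ be $\rho_1,\rho_2\ne0$, and consider the restriction $\theta_0=I_2$, so that $\alpha=(\rho_1,\rho_2)$. Write $1/\lambda_s=(1+q_s)/(1-r^2)$. The matrix inequality at $H=0$ becomes $q_1,q_2\ge0$ and $q_1q_2\ge r^2$. Minimizing $\sum_s\rho_s^2/\lambda_s$ shows that the restriction is compatible with the data if and only if
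\[
\rho_1^2+\rho_2^2+2|r\rho_1\rho_2|\le1-r^2 .
\]
The valid correlation matrix with $\rho_1=\rho_2=0.6$ and $r=0.5$ violates this inequality.

\begin{remark}
\textup{A single component can be bounded without knowing all of $\Psi$. If $\tx_t$ responds to the first component and to no other component, then $\bar\theta=\theta_{y1}/\theta_{x1}$. The bounds in Proposition~\ref{P3} remain valid, since their derivation does not use the sign normalization. One instrument, one policy variable, and $S-1$ zero restrictions therefore suffice.}
\end{remark}

\section{Conclusion}\label{sec-con}

We have characterized everything that the second moments of the data reveal about impulse responses when instruments are correlated with several shocks. The first-stage correlation limits the negative weights in LP-IV. The aggregate response is bounded without further restrictions. A component response is bounded once the responses of the policy variables are fixed and some instrument is correlated with that component.

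In applications, $1/\rho$ and the interval \eqref{closed} can be reported next to an LP-IV estimate at little cost. The sharp programs are most useful for cumulative responses. Our results concern population quantities, and we leave inference on the bounds for future work.

\appendix
\section{Proofs}\label{sec-pf}

\subsection{Two Lemmas}

\begin{lemma}\label{L1}
Let $\theta$ be a one-sided filter and $\Lambda$ a positive diagonal matrix. Some structure generates $(\alpha,\Lambda,\theta)$ if and only if
\[
\text{(a) }\ \theta\alpha'=C,\qquad\text{(b) }\ \alpha\Lambda^{-1}\alpha'\preceq f_z,\qquad\text{(c) }\ f_Y-\theta\Lambda\theta^*=\Xi\Xi^*
\]
for a one-sided filter $\Xi$. The structure can be taken to have $\Theta=(\theta,\Xi)$, with i.i.d.\ Gaussian shocks if the data are Gaussian.
\end{lemma}

\begin{proof}
In any structure, (a) follows from Assumption~\ref{A1}. The error $z_t-\alpha\Lambda^{-1}\varepsilon_t^c$ is uncorrelated with all shocks at all dates, so its density is $f_z-G$, which gives (b). The remaining columns of $\Theta$, scaled by the standard deviations of their shocks, give (c).

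Conversely, take independent Gaussian processes $e^c,e^o,\nu$ with densities $\Lambda$, $I$, and $f_z-G$. Set
\[
Y_t^\circ=\theta(L)e_t^c+\Xi(L)e_t^o,\qquad z_t^\circ=\alpha\Lambda^{-1}e_t^c+\nu_t .
\]
By (a)--(c), this process has the same density as the data. The map $(Y_t^\circ,z_t^\circ)\mapsto(Y_t,z_t)$ thus extends to a linear isometry between the closed linear spans of the two processes. Split $e_t=(e_t^c,e_t^o)$ into its projection on the first span and a residual. Define $\varepsilon_t$ as the image of the projection plus a copy of the residual process that is independent of the data. Then $(Y,z,\varepsilon)$ and $(Y^\circ,z^\circ,e)$ have the same second moments at all leads and lags. In particular, $Y_t-(\theta,\Xi)(L)\varepsilon_t$ has variance zero, and Assumption~\ref{A1} holds. For Gaussian data, $\varepsilon$ is a Gaussian white noise.
\end{proof}

The next lemma is a form of the Carath\'eodory--Fej\'er--Schur interpolation theorem. For completeness we give the standard isometry argument (see Agler and McCarthy, 2002).

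\begin{lemma}\label{L2}
Let $s_0,\ldots,s_H$ be real $r\times k$ matrices with $\|T_H(s)\|\le1$. There is a real rational $r\times(k+r)$ function $\Phi$, analytic on the closed unit disk, such that $\Phi\Phi^*=I_r$ on the unit circle and the Taylor coefficients of its first $k$ columns begin with $s_0,\ldots,s_H$.
\end{lemma}

\begin{proof}
Put $T=T_H(s)$ and let $\bs$ be its first block column. Let $J$ shift vectors down by one block of size $r$, so that $J^{H+1}=0$, and let $E=(I_r,0,\ldots,0)'$. Then $TT'-JTT'J'=\bs\bs'$ and $I-JJ'=EE'$. Writing $I-TT'=DD'$ with $D$ square gives
\[
DD'+\bs\bs'=JDD'J'+EE' .
\]
Append $r$ zero columns to $(D,\bs)$ and $k$ zero columns to $(JD,E)$. The resulting matrices have the same size and the same row inner products, so they differ by an orthogonal matrix on the right. Deleting its last $k$ rows leaves a matrix $V=(V_{ij})_{i,j\le2}$ with orthonormal rows such that
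\[
D=JDV_{11}+EV_{21},\qquad(\bs,0)=JDV_{12}+EV_{22}.
\]
Iterating the first equation and substituting in the second gives
\[
(\bs,0)=EV_{22}+\sum_{j\ge0}J^{j+1}EV_{21}V_{11}^jV_{12}.
\]
Hence $\Phi(\zeta)=V_{22}+\zeta Z(\zeta)V_{12}$, with $Z(\zeta)=V_{21}(I-\zeta V_{11})^{-1}$, has the required coefficients. Since $(\zeta Z,I)V=(Z,\Phi)$ and $VV'=I$,
\[
I-\Phi\Phi^*=(1-|\zeta|^2)ZZ^* .
\]
As $\|V_{11}\|\le1$, this holds on the open disk and at all but finitely many points of the circle. The rational function $\Phi$ is therefore bounded on the disk and has no pole on its closure. By continuity, $\Phi\Phi^*=I$ on the whole circle.
\end{proof}

\subsection{Proof of Proposition~\ref{P1}}

\emph{Necessity.} In a structure, stack $Y_t$ and $\alpha\Lambda^{-1}\varepsilon_t^c$ in $U_t$. This is a one-sided moving average of $\varepsilon_t$ with density $f_G$. Together with Lemma~\ref{L1}(b), this makes $G$ admissible. The shocks $\varepsilon_t^c,\ldots,\varepsilon_{t+H}^c$ are uncorrelated with the past of $U$. The projection of the stacked forecast errors on these shocks therefore has coefficient matrix $T_H(\vartheta)$. Its variance is at most $\Sigma_H(G)$, which is \eqref{main}.

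\emph{Sufficiency.} Let $W_G$ be the Wold factor of $f_G$, with $r\le n+K$ columns. Then $\Sigma_H(G)=T_H(W_G)T_H(W_G)'$, and $T_H(W_G)$ has full column rank. Put $b_h=\vartheta_h\Lambda^{1/2}$. By \eqref{main}, the range of $T_H(b)$ lies in that of $T_H(W_G)$. The equation $T_H(b)=T_H(W_G)X$ thus has a unique solution, and \eqref{main} gives $\|X\|\le1$. Let $s_0,\ldots,s_H$ be the blocks in the first block column of $X$. Products of block lower triangular Toeplitz matrices are of the same form, so $T_H(s)$ also solves the equation. Hence $X=T_H(s)$.

Take $\Phi$ from Lemma~\ref{L2}. Then $W_G\Phi$ is a one-sided factor of $f_G$ with $S+r$ columns, and the coefficients of its first $S$ columns begin with $b_0,\ldots,b_H$. Consider its last $K$ rows. The outer products of their coefficients sum to $G$. The block $\alpha\Lambda^{-1/2}$ of $b_0$ already contributes $G$, so all other coefficients in these rows vanish. Therefore
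\[
W_G\Phi=\begin{pmatrix}\theta(\zeta)\Lambda^{1/2}&\Xi(\zeta)\\ \alpha\Lambda^{-1/2}&0\end{pmatrix}
\]
for one-sided filters $\theta$ and $\Xi$, where $\theta$ extends $\theta_0,\ldots,\theta_H$. Comparing the blocks of $f_G$ gives (a) and (c) of Lemma~\ref{L1}, and admissibility gives (b). \qed

\subsection{Proof of Corollary~\ref{C1}}

We use the argument behind the positive real lemma (Lindquist and Picci, 2015). Under Assumption White-Noise, $f_z=I_K$, and $f_G$ has the autocovariances \eqref{varma} at nonzero lags. By Schur complements, the second matrix inequality says that the left side of \eqref{main} is at most $V_H(G)-O_HPO_H'$.

Suppose that the conditions of Proposition~\ref{P1} hold. Let $\widehat U_{t+j}$ be the forecast of $U_{t+j}$ from the past at $t-1$. By observability, $O_l$ has a left inverse for some $l$. Apply it to $(\widehat U_t',\ldots,\widehat U_{t+l}')'$ to obtain a vector $q_t$ in the span of the past with $\cov(q_t,U_{t-k})=F^{k-1}N$ for all $k\ge1$. Comparing covariances with the past shows that $\widehat U_{t+j}=MF^jq_t$, and that $q_{t+1}-Fq_t$ and $U_t-Mq_t$ are orthogonal to the past. With $P=\var(q_t)$, their joint covariance is the first matrix in the corollary. Also $\Sigma_H(G)=V_H(G)-O_HPO_H'$. Both inequalities follow.

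Conversely, let $(e_{1,t},e_{2,t})$ be a white noise whose covariance is the first matrix. Define the stationary process $q_{t+1}=Fq_t+e_{1,t}$, $U_t=Mq_t+e_{2,t}$. Then $\var(q_t)=P$, $\var(U_t)=V_0(G)$, and $\cov(U_{t+k},U_t)=MF^{k-1}N$. So $f_G$ is factorable. The past of $e$ spans the past of $U$, which gives $\Sigma_H(G)\succeq V_H(G)-O_HPO_H'$ and hence \eqref{main}. \qed

\subsection{Proofs of Propositions~\ref{P2} and \ref{P3}}

The weights and $\bar\theta$ do not depend on the scale of the components, so we set $\Lambda=I$. Write $\theta_x,\theta_y\in\mathbb R^S$ for the vectors of responses of $\tx_t$ and $\ty_t$. By Lemma~\ref{L1}, an orthogonal rotation of the components turns a structure into another structure.

\begin{lemma}\label{L3}
Suppose that Assumption White-Noise holds.
\begin{enumerate}
\item[(a)] In any structure, let $e_t$ be a unit-variance linear combination of $\varepsilon_t^c$, and let $a=\cov(z_t,e_t)$. Then $|a|\le1$ and, for some $\bs\in\cS$,
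\[
\cov(\tx_t,e_t)=c_x'a+\sqrt{1-|a|^2}\,g_x'\bs,\qquad \cov(\ty_t,e_t)=c_y'a+\sqrt{1-|a|^2}\,g_y'\bs .
\]
\item[(b)] If $S>K$ and $\bs\in\cS$, then, before the sign normalization, some structure has $\Lambda=I$, $\alpha=(I_K,0)$, $\theta_x=(c_x',g_x'\bs,0,\ldots,0)'$, and $\theta_y=(c_y',g_y'\bs,0,\ldots,0)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $e_t$ is uncorrelated with $z_{t+j}$ for $j\ne0$. It is also uncorrelated with the past of the data, and so with past $u$. Its projection on all leads and lags of $(z,u)$ is thus $a'z_t+\sum_{j\ge0}v_j'u_{t+j}$ for some vectors $v_j$. The spectral density of this projection is at most that of $e_t$, so $|a|^2+|v(\zeta)|^2\le1$ on the circle. The matrix $T_H(v)$ is a compression of multiplication by $v$. Hence $\|T_H(v)\|^2\le1-|a|^2$, and the formulas follow from \eqref{wold}.

(b) Apply Lemma~\ref{L2} to the matrices $(s_j,0,\ldots,0)$ with $S-K$ columns. The filter $(C,W\Phi)$ is a factor of $f_Y=CC^*+WW^*$. Take its first $S$ columns as $\theta$, the rest as $\Xi$, and $\alpha=(I_K,0)$. Lemma~\ref{L1} applies.
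\end{proof}

\noindent\emph{Proof of Proposition~\ref{P2}.} Put $a=\alpha'c_x/|c_x|\in\mathbb R^S$ and $k=|c_x|$. Then $|a|\le1$ because $G\preceq I$. Also $a'\theta_x=k$ and $w_s=a_s\theta_{xs}/k$. Lemma~\ref{L3}(a) with $e_t=\theta_x'\varepsilon_t^c/|\theta_x|$ gives $|\theta_x|\le(k^2+B^2)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\sum_s|w_s|\le|a||\theta_x|/k\le R .
\]
If $w_s=0$, then $a_s=0<\theta_{xs}$, and the first inequality is strict. So $w\in\cW(R)$.

Now let $S>K$ and $w\in\cW(R)$. Lemma~\ref{L3}(b), with $\bs$ attaining $B$, gives vectors $a^0$ and $\theta_x^0$ with $(a^0)'\theta_x^0=k$ and $|a^0||\theta_x^0|=kR$. For $b\in(0,\infty)^S$, define $a_s=kw_s/b_s$, so that $a'b=k$. The quantity
\[
\frac{|a||b|}{k}=\Big(\sum_s\frac{w_s^2}{b_s^2}\Big)^{1/2}\Big(\sum_sb_s^2\Big)^{1/2}
\]
is continuous in $b$, and it is unbounded above because $S\ge2$. Its infimum is $\sum_s|w_s|$, which is attained at $b_s=|w_s|^{1/2}$ if no $w_s$ is zero. It therefore equals $R$ for some $b$. Rescale this $b$ so that $|b|=|\theta_x^0|$. The pairs $(a,b)$ and $(a^0,\theta_x^0)$ then have the same Gram matrix, so a rotation of the components maps the second to the first. The rotated structure obeys the sign normalization and has weights $w$.

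Finally, $B\le|g_x|$ gives $R\le1/\rho$. If $\tx_t=x_t$, only the first block of $g_x$ can be nonzero. Every $(s_0',0,\ldots,0)'$ with $|s_0|\le1$ is in $\cS$, so $B=|g_x|$. \qed

\medskip
\noindent\emph{Proof of Proposition~\ref{P3}.} Take $e_t=\xi_t/|\theta_x|$ in Lemma~\ref{L3}(a). Then $a=\alpha\theta_x/|\theta_x|=c_x/|\theta_x|$. Put $d=(|\theta_x|^2-|c_x|^2)^{1/2}$, so that $\sqrt{1-|a|^2}=d/|\theta_x|$. Since $\cov(\tx_t,e_t)=|\theta_x|$ and $\cov(\ty_t,e_t)=|\theta_x|\bar\theta$, the lemma gives
\[
d\,g_x'\bs=d^2,\qquad\bar\theta=\frac{c_x'c_y+d\,g_y'\bs}{|c_x|^2+d^2}.
\]
If $d>0$, then $d=g_x'\bs$. If $d=0$, we may take $\bs=0$. In both cases $\bar\theta\in\mathcal I$.

Conversely, the structure in Lemma~\ref{L3}(b) has $\bar\theta=\theta_x'\theta_y/|\theta_x|^2$ equal to the ratio in \eqref{agg}. This ratio is invariant to rotations, and a rotation makes all entries of $\theta_x$ positive. The set $\mathcal I$ is a compact interval because it is a continuous image of $\cS$.

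For \eqref{sdp}, map $\bs$ to $d=g_x'\bs$, $p=1/(|c_x|^2+d^2)$, and $\bv=pd\bs$. Then $p-p^2|c_x|^2=p^2d^2$, the constraints hold, and the objective equals the ratio in \eqref{agg}. In the other direction, \eqref{sdp} forces $0<p\le1/|c_x|^2$. Put $d=(1/p-|c_x|^2)^{1/2}$. Then $\bv=pd\bs$ for some $\bs\in\cS$, and $d\,g_x'\bs=d^2$. As above, the objective is in $\mathcal I$.

For \eqref{closed}, put $\mu=g'g_x$, so that $\beta^{OLS}-\beta^{IV}=\mu/\sigma^2$. The ratio in \eqref{agg} equals $\beta^{IV}+\Delta$ if and only if
\[
(g_x'\bs)\,(g-\Delta g_x)'\bs=\Delta|c_x|^2 .
\]
Over the unit ball, a product $(b_1'\bs)(b_2'\bs)$ fills the interval with endpoints $(b_1'b_2\pm|b_1||b_2|)/2$. The equation thus has a solution in the unit ball if and only if
\[
\big(2\Delta|c_x|^2-\mu+\Delta|g_x|^2\big)^2\le|g_x|^2\big(|g|^2-2\Delta\mu+\Delta^2|g_x|^2\big).
\]
Completing the square turns this into
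\[
4|c_x|^2\sigma^2\Big(\Delta-\frac{\mu}{2\sigma^2}\Big)^2\le|g_x|^2\tau^2,
\]
which is the interval \eqref{closed}. The set $\cS$ lies in the unit ball and equals it when $H=0$. \qed

\subsection{Proof of Proposition~\ref{P4}}

Call a vector power series with real coefficients a Schur function if its norm is at most one on the unit disk. By Lemma~\ref{L2} and the compression argument in Lemma~\ref{L3}(a), $\cS$ consists of the first $H+1$ coefficients of Schur functions $s(\zeta)$. Let $\Pi_H$ denote the sum of the first $H+1$ Taylor coefficients. Then
\[
g_x'\bs=W_x(0)s_0,\qquad g_y'\bs=\Pi_H(W_ys),\qquad|g_x|=|W_x(0)|>0,
\]
and $c_x'c_y$ is bounded in $H$. Note that $\kappa$ is the maximum of $d/(|c_x|^2+d^2)$ over $0\le d\le|g_x|$.

Suppose that $\eta(\omega)$ is bounded and tends to zero as $\omega\to0$. Any bounded analytic $F$ with $|F(e^{-i\omega})|\le\eta(\omega)$ satisfies
\begin{equation}\label{local}
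|\Pi_H(F)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\eta(\omega)\min\Big(H+1,\frac{\pi}{|\omega|}\Big)\,d\omega=o(\log H).
\end{equation}

\emph{Upper bound.} The function $W_y$ is continuous on the closed disk. Apply \eqref{local} to $(W_y-W_y(1))s$ and \eqref{landau} to $W_y(1)s/\sigma_\infty$. This gives $|g_y'\bs|\le\sigma_\infty\mathcal L_H+o(\log H)$ uniformly on $\cS$. By \eqref{agg}, every point of $\mathcal I$ has absolute value at most $\kappa\sigma_\infty\mathcal L_H+o(\log H)$.

\emph{Lower bound.} Fix $0<d<|g_x|$, put $s_0=dW_x(0)'/|g_x|^2$, and take $0<\delta<1-|s_0|$. Let $q(\zeta)=(1-\zeta)^\nu$ with $\nu>0$. On the disk, $|q|\le2^\nu$ and $|\arg q|\le\nu\pi/2$, so
\[
|q|+|1-q|\le2^{\nu+1}-1+2^\nu\nu\pi/2 .
\]
Choose $\nu$ small enough that the right side is at most $1/(1-\delta)$. Let $\varphi_H$ be a scalar Schur function with $\Pi_H(\varphi_H)=\mathcal L_H$. Its coefficients can be taken real by replacing them with their real parts. Define
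\[
s(\zeta)=q(\zeta)s_0\pm(1-\delta)(1-q(\zeta))\,\varphi_H(\zeta)\,W_y(1)'/\sigma_\infty .
\]
This is a Schur function with $s(0)=s_0$, so $g_x'\bs=d$. Since $q(1)=0$, the function $W_ys\mp(1-\delta)\sigma_\infty\varphi_H$ satisfies \eqref{local} with an $\eta$ that does not depend on $H$. Hence $\mathcal I$ contains points equal to
\[
\pm\frac{d}{|c_x|^2+d^2}(1-\delta)\sigma_\infty\mathcal L_H+o(\log H).
\]
Divide by $\log H$ and let $H\to\infty$. Then let $\delta\to0$ and take the supremum over $d$. \qed

\subsection{Proof of Corollary~\ref{C2}}

Since $f_G\succeq0$, the columns of each $C_h'$, and hence $c_x$, lie in the range of $G$. The covariance of $z_t^G$ with $\tx_t$ is $A^+c_x$, which has squared norm $c_x'G^+c_x$.

A structure with signal variance $G$ is also a structure for the instruments $z_t^G=A^+\alpha\Lambda^{-1}\varepsilon_t^c$. So Lemma~\ref{L3}(a) applies to $(Y_t,z_t^G)$. If $k=S$, every combination of the components is a combination of $z_t^G$, and we may take $\bs=0$.

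Conversely, let $G$ be admissible with rank $k\le S$. If $k<S$, apply the construction in Lemma~\ref{L3}(b) to $(Y_t,z_t^G)$. If $k=S$, take $\theta=C(A^+)'$ and $\Xi=W$. In either case the first $k$ columns of $\theta$ are $C(A^+)'$. With $\Lambda=I$ and $\alpha=(A,0)$, the conditions of Lemma~\ref{L1} hold for the original data.

The proofs of Propositions~\ref{P2} and \ref{P3} now apply for each $G$. In the first, use $a=\alpha'\gamma$, which has $|a|^2=\gamma'G\gamma$ and $a'\theta_x=\gamma'c_x$. \qed

\subsection{Proof of Proposition~\ref{P5}}

\emph{Convexity.} Take two structures, indexed by $i=0,1$. They share the same $\alpha$. Write $p_s^i=1/\lambda_s^i$, and let $\theta_s^i$ be column $s$ of $\theta^i(\zeta)$. For $\phi\in(0,1)$, put $p_s=(1-\phi)p_s^0+\phi p_s^1$, $\lambda_s=1/p_s$, and $\theta=(1-\phi)\theta^0+\phi\theta^1$. The restriction on $\Psi$ and conditions (a) and (b) of Lemma~\ref{L1} are preserved by linearity. With $d_s=\theta_s^0/p_s^0-\theta_s^1/p_s^1$, direct expansion gives
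\[
f_Y-\theta\Lambda\theta^*=(1-\phi)\Xi^0\Xi^{0*}+\phi\,\Xi^1\Xi^{1*}+\phi(1-\phi)\sum_s\frac{p_s^0p_s^1}{p_s}d_sd_s^* .
\]
Placing these one-sided filters side by side gives a factor, so (c) holds.

\emph{Parts (i) and (ii).} Part (i) follows from $c_y=\alpha\theta_y$. For (ii), choose $j$ with $\alpha_{js}\ne0$. The Cauchy--Schwarz inequality gives $\alpha_{js}^2\le\lambda_s\var(z_{j,t})$ and $\lambda_s\theta_{ys}^2\le\var(\ty_t)$. The identified set is thus bounded, and it is an interval by convexity.

\emph{Parts (iii)--(v).} Start from the structure $(\alpha,\Lambda,\theta)$ in Assumption Measurement-Error. By Lemma~\ref{L1}, $\theta\Lambda\theta^*\preceq f_Y$. To verify (c) for a new structure, it suffices to bound the difference in (c) below by a positive multiple of the identity. Put $\Lambda_1=(1-\delta)\Lambda$, which satisfies (b). Let $b(\zeta)$ be a vector polynomial that, viewed as an impulse response of $Y_t$, gives response zero for every $\tx_{r,t}$ and response one for $\ty_t$. It exists by the assumption on $\ty_t$.

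For (iii), there is a vector $d$ with $\alpha d=0$ and $d_s\ne0$. The filter $\theta_\epsilon=\theta+\epsilon bd'$ satisfies (a) and has the same $\Psi$. Uniformly in $\omega$,
\[
\theta_\epsilon\Lambda_1\theta_\epsilon^*\preceq(1+\delta)\theta\Lambda_1\theta^*+(1+\delta^{-1})\epsilon^2(d'\Lambda_1d)\,bb^*\preceq(1-\delta^2)f_Y+O(\epsilon^2)I .
\]
So (c) holds for all small $|\epsilon|$, and the response is $\theta_{ys}+\epsilon d_s$.

For (iv), replace column $\theta_s(\zeta)$ by $\theta_s(\zeta)+\ell b(\zeta)$ for any real $\ell$, and replace entry $s$ of $\Lambda_1$ by some $\lambda\in(0,(1-\delta)\lambda_s/2]$. Since $\alpha_s=0$, conditions (a) and (b) still hold, and $\Psi$ is unchanged. The components now contribute at most $(1-\delta)f_Y+2\lambda\ell^2bb^*$ to the spectral density. So (c) holds for small $\lambda$.

For (v), let $\Psi_1$ be close to $\Psi$ and put $Q=\Psi^{-1}\Psi_1$. Consider the triple
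\[
\big(\alpha(Q')^{-1},\ (1-\delta/2)\Lambda,\ \theta Q\big).
\]
It has response matrix $\Psi_1$ and satisfies (a). For $Q$ close to $I$, its signal variance is at most $G/(1-\delta)$, and its components contribute at most $(1-\delta/4)f_Y$. So (b) and (c) hold. \qed

\subsection{Proof of Corollary~\ref{C3}}

The moment conditions and the scalar inequality are necessary by Lemma~\ref{L1}. The matrix inequality is necessary because $\varepsilon_t^c,\ldots,\varepsilon_{t+H}^c$ are uncorrelated with the past of $(Y,z)$.

Conversely, multiply $\Lambda$ by $\sum_s\alpha_s^2/\lambda_s\in(0,1]$. The matrix inequality is preserved, and now $G=1$. This value is admissible because $f_G$ is then the density of the data. By the moment conditions, the two sides of \eqref{main} agree in all rows and columns that correspond to $z$. The remaining block is the assumed inequality, so Proposition~\ref{P1} applies. \qed

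\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Agler, J., and J. E. McCarthy (2002). \emph{Pick Interpolation and Hilbert Function Spaces}. American Mathematical Society.
\item Arias, J. E., J. F. Rubio-Ram\'irez, and D. F. Waggoner (2021). Inference in Bayesian proxy-SVARs. \emph{Journal of Econometrics} 225, 88--106.
\item Francis, N., P. R. Hansen, and C. Tong (2026). Proxy VARs with cross-shock leakage. arXiv:2612.50860.
\item Giacomini, R., T. Kitagawa, and M. Read (2022). Robust Bayesian inference in proxy SVARs. \emph{Journal of Econometrics} 228, 107--126.
\item Huang, J., and L. Neri (2026). Beyond validity: SVAR identification through the proxy zoo. arXiv:2601.11195.
\item Koo, B., S. Lee, and M. H. Seo (2026). What impulse response do instrumental variables identify? arXiv:2208.11828, version of October 2026.
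\item Landau, E. (1913). Absch\"atzung der Koeffizientensumme einer Potenzreihe. \emph{Archiv der Mathematik und Physik} 21, 42--50 and 250--255.
\item Lindquist, A., and G. Picci (2015). \emph{Linear Stochastic Systems}. Springer.
\item Lippi, M., and L. Reichlin (1994). VAR analysis, nonfundamental representations, Blaschke matrices. \emph{Journal of Econometrics} 63, 307--325.
\item Mertens, K., and M. O. Ravn (2013). The dynamic effects of personal and corporate income tax changes in the United States. \emph{American Economic Review} 103, 1212--1247.
\item Plagborg-M\o ller, M., and C. K. Wolf (2022). Instrumental variable identification of dynamic variance decompositions. \emph{Journal of Political Economy} 130, 2164--2202.
\item Ramey, V. A., and S. Zubairy (2018). Government spending multipliers in good times and in bad: Evidence from US historical data. \emph{Journal of Political Economy} 126, 850--901.
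\item Rozanov, Yu. A. (1967). \emph{Stationary Random Processes}. Holden-Day.
\item Schur, I. (1917). \"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind. \emph{Journal f\"ur die reine und angewandte Mathematik} 147, 205--232.
\item Stock, J. H., and M. W. Watson (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal} 128, 917--948.
\end{list}

\end{document}
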